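\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Subgraphs versus biased orientations]{Subgraphs versus biased orientations:\\ Critical clusters or full quadrants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The set of vertices reachable from a root in a uniformly random orientation has the same law as the component of the root in a uniformly random subgraph. On the square lattice it is therefore a critical percolation cluster. We study what replaces this picture in Grimmett's biased model, where each edge points north or east with probability $p$.

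We prove that for every $p$ one of two things happens. Either the model satisfies box-crossing estimates in all directions and the reachable set is finite, with polynomial tails, or it percolates and an infinite reachable set is asymptotically an exact quadrant. A finite-size criterion separates the two cases. It follows that the percolation probability is continuous on $[0,1]$, and that Grimmett's conjecture (percolation for all $p\neq 1/2$) is equivalent to Zhelezov's conjecture (percolation inside the quadrant for all $p>1/2$). The conjectures themselves remain open.
\end{abstract}

\maketitle

\section{Introduction}
Reachability in orientations is closely tied to connectivity in subgraphs. For a finite graph, a vertex $u$ and a vertex set $W$, there are as many orientations in which $W$ is the set reachable from $u$ as there are subgraphs in which $W$ is the component of $u$ \cite{McD,Lin}. Bernardi and Fang \cite{BF} recently placed this identity in a large family, using \emph{fourientations} to pass from one side to the other. On $\Z^2$, the identity says that the set reachable from the origin in a uniform orientation is a cluster of bond percolation with parameter $1/2$. This set is finite \cite{Har}, and it obeys the Russo--Seymour--Welsh estimates \cite{Rus,SW}. What does it look like when the orientation is biased, so that no subgraph model is available?

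The standard form of this question is due to Grimmett \cite{GrB,Gr01,Gr22}. Orient each edge of $\Z^2$ independently, north or east with probability $p$ and south or west with probability $1-p$. Let $\mC$ be the set of vertices reachable from the origin, and let $\theta(p)$ be the probability that $\mC$ is infinite. Then $\theta(p)=\theta(1-p)$ and $\theta(1/2)=0$. Grimmett's conjecture is that $\theta(p)>0$ for all $p\ne 1/2$. Zhelezov \cite{Zhe} conjectured more: for all $p>1/2$, with positive probability an infinite directed path starts at the origin and stays in the quadrant $Q=[0,\infty)^2$. The model has no evident monotonicity in $p$, and it is not invariant under a quarter turn.

We determine the possible behaviors of this model. For each $p$, exactly one of the following holds.
\begin{compactitem}
\item The model is \emph{critical}. Rectangles of a given shape, with sides parallel to the diagonals, are crossed in each direction with probability bounded away from $0$ and $1$ at all scales. The set $\mC$ is finite, and its radius has a polynomial tail.
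\item The model is \emph{ballistic}. We have $\theta(p)>0$, and when $\mC$ is infinite the rescaled set $\mC/n$ converges to a quadrant ($Q$ or $-Q$, depending only on $p$). The probability of reaching a distant vertex tends to $\theta(p)^2$ in the directions interior to this quadrant, and decays exponentially in the exterior directions.
\end{compactitem}
Thus the reachable set has no gradually opening cone: if it is infinite at all, its angle is $90^\circ$. We deduce that $\theta$ is continuous, and that the conjectures of Grimmett and Zhelezov are equivalent.

We do not prove Grimmett's conjecture, and we claim no new numerical range for it. What is left of it is the statement that the closed set of critical parameters is $\{1/2\}$.

\section{Notation}
This section fixes coordinates and collects the facts we need about random fourientations and their duals.

From now on we tilt the lattice by the map $(X,Y)\mapsto(x,t)=(X-Y,X+Y)$. The vertex set becomes $\bL=\{(x,t)\in\Z^2\mid x+t\text{ even}\}$, with edges joining $(x,t)$ to $(x\pm1,t+1)$, and the quadrant becomes
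$$Q=\{(x,t)\mid |x|\le t\}.$$
Each edge carries an \emph{upward arc}, along which $t$ increases, and a \emph{downward arc}. We write $q=1-p$, $|z|$ for the sup norm, and $\Lambda_n=[-n,n]^2$. A \emph{rectangle} is a product of two nontrivial intervals with integer endpoints. The letters $c,C$ denote positive constants which may change from line to line.

A \emph{fourientation} is a set of arcs, which we call \emph{open}. Each edge is thus 0-way, 1-way or 2-way. An \emph{open path} is a directed path of open arcs, and $u\to v$ means that there is one from $u$ to $v$. We use two random fourientations, in both of which different edges are independent, upward arcs are open with probability $p$, and downward arcs are open with probability $q$:
\begin{compactitem}
\item under $\bO$, every edge is 1-way (this is Grimmett's model);
\item under $\bP$, all arcs are independent.
\end{compactitem}
The next lemma is a known weighted form of the identity recalled in the introduction \cite{McD,Gr01,Lin}.

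\begin{lemma}\label{lem:equi}
For any subgraph $G$ of $\bL$ and any set $W$ of vertices of $G$, the set reachable from $W$ by open paths in $G$ has the same law under $\bO$ and $\bP$.
\end{lemma}

\begin{proof}
Grow the set from $W$ by testing, one at a time, the arcs from a reached vertex to an unreached vertex, in an order that postpones no such arc forever. At most one arc of each edge is ever tested. Hence the law of the process only depends on the probabilities of individual arcs.
\end{proof}

In particular $\theta(p)$, the two-point function $\tau(z)=\bP(0\to z)$ and the crossing probabilities below are the same for both measures. Unless stated otherwise we work with $\bP$, for which the Harris inequality and the van den Berg--Kesten (BK) inequality are available \cite[Chapter 2]{GrB}.

The dual lattice $\bL^*$ consists of the points of $\Z^2$ with $x+t$ odd. For an arc $a$, let $a^*$ be the dual arc obtained by turning $a$ counterclockwise by $90^\circ$ about its midpoint. We call $a^*$ \emph{dual-open} if $a$ is not open. We use the following standard facts of planar duality, which underlie \cite{Gr01}.
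\begin{compactitem}
\item[(D1)] An open path can cross a dual-open arc only from the right of this arc to its left. A dual-open path can cross an open arc only from its left to its right.
\item[(D2)] Suppose that $Z\subset\bL$ and its complement are nonempty and connected. Then the duals of the arcs leaving $Z$ form a directed cycle or bi-infinite path having $Z$ on its left.
\item[(D3)] A rectangle has no open left-to-right crossing if and only if it has a dual-open bottom-to-top crossing. The same holds after turning both directions by a multiple of $90^\circ$.
\end{compactitem}
Both measures are invariant under translations of $\bL$ and under $x\mapsto -x$. The map $z\mapsto -z$ exchanges $p$ and $q$, and so does the reversal of all arcs. Finally, dual arcs are dual-open with probability $p$ if they increase $x$, and with probability $q$ otherwise. So the model is \emph{self-dual}: the dual-open arcs have the law of the image of the open arcs under $\sigma(x,t)=(t+1,x)$.

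For positive even $w,h$, let $L(w,h)$, $U(w,h)$, $D(w,h)$ be the probabilities that $[0,w]\times[0,h]$ contains an open path from left to right, from bottom to top, and from top to bottom, respectively. By reflection, $L(w,h)$ is also the probability of a crossing from right to left.

\begin{lemma}\label{lem:half}
For positive even $w,h$, we have
$$L(w,w+2)\ge \tfrac12\ge L(w+2,w)\quad\text{and}\quad U(h+2,w)\ge 1-D(w,h).$$
\end{lemma}

\begin{proof}
By (D3) and self-duality, $1-L(w,w)$ is the probability of an open left-to-right crossing of $[0,w]\times[-1,w-1]$. It is therefore at most $L(w,w+2)$, and at least $L(w,w-2)$ if $w\geq4$. Since $L$ is nondecreasing in its second argument, the first two inequalities follow. Similarly, $1-U(h+2,w)$ is the probability of an open top-to-bottom crossing of $[0,w]\times[-1,h+1]$, which is at most $D(w,h)$.
\end{proof}

\section{Critical and ballistic parameters}
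Here we give the classification, draw its consequences, and prove its critical half. The ballistic half is proved in Section~\ref{sec:ballistic}.

\subsection{Main result}
Fix $K=400$ and $\eta=10^{-6}$.

\begin{definition}
Let $I_+$ be the set of $p\in[0,1]$ such that $D(Kh,h)<\eta$ for some even $h\ge2$. Define $I_-$ in the same way with $U$ in place of $D$, and let $I_0=[0,1]\setminus(I_+\cup I_-)$.
\end{definition}

Crossing probabilities are polynomials in $p$, so $I_+$ and $I_-$ are open in $[0,1]$. Moreover $I_-=\{1-p\mid p\in I_+\}$, $1\in I_+$ and $0\notin I_+$. In particular $I_0$ is a compact subset of $(0,1)$.

\begin{theorem}\label{thm:main}
The sets $I_0,I_+,I_-$ partition $[0,1]$, and the following hold under $\bO$.
\begin{compactenum}[(i)]
\item Let $p\in I_0$. Every rectangle with aspect ratio in $[1/m,m]$ is crossed in each of the four directions with probability in $[c_m,1-c_m]$, where $c_m>0$ depends only on $m$. Moreover, there are absolute constants such that for all $n\geq1$,
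$$c/n\le \bO(\mC\not\subset\Lambda_n)\le Cn^{-c}.$$
In particular $\theta(p)=0$.
\item Let $p\in I_+$ and $\eps>0$. Then $\theta(p)>0$, and:
\begin{compactenum}[(a)]
\item $\tau(z)\le Ce^{-c|z|}$ whenever $\dist(z,Q)\ge\eps|z|$, with $c,C$ depending on $p,\eps$;
\item every sector of $Q$ with apex $0$ and positive angle almost surely contains an infinite open path, and with positive probability $Q$ contains one starting at $0$;
\item $\tau(z)\to\theta(p)^2$ as $|z|\to\infty$ with $\dist(z,\mathbb{R}^2\setminus Q)\ge\eps|z|$;
\item almost surely on the event that $\mC$ is infinite, $\mC/n$ converges to $Q$ in the local Hausdorff sense.
\end{compactenum}
\item For $p\in I_-$, the statements in (ii) hold with $-Q$ in place of $Q$.
\end{compactenum}
\end{theorem}

Statement (iii) follows from (ii) by the symmetry $z\mapsto-z$, and then (a) and (c) show that $I_+\cap I_-=\emptyset$. So only (i) and (ii) need a proof.

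\begin{example}
Since $I_+$ and $I_-$ are disjoint and exchanged by $p\mapsto1-p$, we have $1/2\in I_0$. In this case (i) is the classical description of critical bond percolation.
\end{example}

\begin{example}\label{ex:interval}
Suppose that $\theta>0$ on an interval $(p_0,1]$. This interval is covered by the disjoint open sets $I_+,I_-$ and contains $1$, so it lies in $I_+$. Using upward arcs only, we may take for $p_0$ the threshold $\vec p_c$ of oriented bond percolation, which is at most $2/3$ \cite{Lig}. As $p$ decreases to $\vec p_c$, the cone reached by upward paths shrinks to a ray \cite{Dur}. The downward arcs widen it to exactly $Q$, for every $p>\vec p_c$.
\end{example}

Here is how Theorem~\ref{thm:main} relates to earlier work. It was known that $\theta>0$ on an interval $(p',1]$ with $p'<\vec p_c$ \cite{Gr22}, and that for every $p$ the model percolates once a positive density of extra arcs is added \cite{Gr01}. Restrictions to a half-plane and to a quadrant are considered in \cite{Zhe}. In physics the model is known as a random diode network \cite{Red}, and the right angle is what the duality relation between wedge angles of Dhar, Barma and Phani \cite{DBP} suggests for a self-dual model. A dichotomy of a similar kind holds for the planar random-cluster model \cite{DST}, and box-crossing estimates for critical oriented percolation, where paths never go backward, are proved in \cite{DTT}. Our proof adapts two classical ideas to paths which are directed but may backtrack: Russo's reflection of the lowest crossing \cite{Rus}, and the subadditive right edge of oriented percolation \cite{Dur}.

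\subsection{Consequences}
Let $\theta_Q(p)$ be the probability that an infinite open path starts at $0$ and stays in $Q$.

\begin{corollary}
We have $\theta(p)>0$ if and only if $\min\{U(Kh,h),D(Kh,h)\}<\eta$ for some even $h\geq 2$. Moreover, the following are equivalent:
\begin{compactenum}[(i)]
\item $\theta(p)>0$ for all $p\neq1/2$ (Grimmett's conjecture);
\item $\theta_Q(p)>0$ for all $p>1/2$ (Zhelezov's conjecture);
\item $I_+=(1/2,1]$.
\end{compactenum}
\end{corollary}

\begin{proof}
The first statement says that $\{\theta>0\}=I_+\cup I_-$. If (i) holds, then $(1/2,1]\subseteq I_+$ by Example~\ref{ex:interval}, and equality follows by symmetry. Next, (iii) implies (ii) by Theorem~\ref{thm:main}(ii)(b). Finally, (ii) implies (i) since $\theta(p)=\theta(1-p)\geq\theta_Q(p)$.
\end{proof}

By compactness, if Grimmett's conjecture holds on an interval $[p_0,1]$, then finitely many values of $h$ suffice to certify it.

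\begin{corollary}
The function $\theta$ is continuous on $[0,1]$. For every $p$, $\bO$-almost surely all strongly connected components are finite.
\end{corollary}

\begin{proof}
The function $\theta$ is the decreasing limit of the polynomials $\bO(\mC\not\subset\Lambda_n)$. It is thus upper semicontinuous, hence continuous at each point of $I_0$, where it vanishes. The second claim is clear on $I_0$.

Now let $p\in I_+$; the case of $I_-$ is symmetric. Proposition~\ref{prop:back} below gives
$$\min\{\tau(z),\tau(-z)\}\le Ce^{-c|z|},$$
uniformly in a neighborhood of $p$. So the strongly connected component of $0$ has finite expected size. If $\mC$ is finite and not contained in $\Lambda_n$, then by (D2) it is surrounded by a dual-open cycle of some diameter $k\ge n$. This cycle lies in $\Lambda_k$ and has two vertices at distance $k$, each of which reaches the other. By self-duality, this has probability at most $\sum_{k\ge n}Ck^4e^{-ck}$. Hence the polynomials converge to $\theta$ uniformly near $p$.
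\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
The main step is to lengthen horizontal crossings. There is no reflection in a horizontal line, so we replace it by the choice of a median. We also allow the vertical crossings to be wide, since only those are provided by the definition of $I_0$.

\begin{lemma}\label{lem:russo}
For all $p$ and all positive even $s,w,h$ with $s<w$,
$$L(w+s,h)\ \ge\ \tfrac18\,L(w,h)^2\,\min\{U(2w-2s,h),\,D(2w-2s,h)\}.$$
\end{lemma}

\begin{proof}
Write $L=L(w,h)$, which we may assume positive. Let $R=[0,w]\times[0,h]$ and $R'=[s,w+s]\times[0,h]$. Let $B^-_y$ (resp.\ $B^+_y$) be the event that $R'$ has an open left-to-right crossing starting at height at most (resp.\ at least) $y$. Take the smallest integer $y$ with $\bP(B_y^-)\ge L/2$. Then $\bP(B_y^+)\ge L/2$ as well.

Call \emph{traverse} a self-avoiding directed path in $R$ from the left side to the right side which meets these sides only at its ends. For a traverse $\gamma$, let $\gamma'$ be its part from the last visit to the line $x=s$ onward. We say that $\gamma$ is \emph{low} if $\gamma'$ starts at height at most $y$, and \emph{high} if $\gamma'$ starts at height at least $y$. For one of these two types, an open traverse of that type exists with probability at least $L/2$. We treat the low type, using $U$ and $B_y^+$. The high type follows by turning the picture upside down, which exchanges $p$ with $q$, and $U$ with $D$.

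Given two open traverses, consider the region below both which is adjacent to the bottom of $R$ (extend $R$ slightly downward). Every arc on its upper boundary has this region on its right, so this boundary is again an open traverse. Hence, if there is an open traverse, there is a lowest one $\Gamma$. The event $\{\Gamma=\gamma\}$ depends only on the edges of $R$ on or below $\gamma$. If some open traverse $\gamma$ is low, then so is $\Gamma$. Indeed, if $\Gamma'$ started above $\gamma'$, it would have to join $\gamma'$, and would first do so along an edge lying above $\gamma$.

Fix a low traverse $\gamma$. Let $\gamma''$ be the reflection of $\gamma'$ in the line $x=w$, and let $\Omega$ be the part of $[s,2w-s]\times[0,h]$ on or above the curve $\gamma'\cup\gamma''$. A bottom-to-top crossing of this rectangle ends with a path in $\Omega$ from $\gamma'\cup\gamma''$ to the top. By symmetry, with probability at least $U(2w-2s,h)/2$ there is an open path in $\Omega$ from $\gamma'$ to the top.

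Let $M_\gamma$ be the larger event that there is a directed path $\pi$ in $\Omega$ from $\gamma'$ to the top whose arcs are all open, except possibly those in $R$ on or below $\gamma$. This event is increasing, and is independent of $\{\Gamma=\gamma\}$. So the increasing event $A=\bigcup_{\gamma\text{ low}}(\{\gamma\text{ open}\}\cap M_\gamma)$ satisfies
$$\bP(A)\ge\sum_{\gamma\text{ low}}\bP(\Gamma=\gamma)\bP(M_\gamma)\ge \tfrac14 L\,U(2w-2s,h).$$
By the Harris inequality, it remains to prove the following.\smallskip

\noindent\textbf{Claim.} On $A\cap B_y^+$, the rectangle $[0,w+s]\times[0,h]$ has an open left-to-right crossing.\smallskip

Let $\gamma,\pi$ witness $A$, and let $\beta$ witness $B_y^+$. Call a vertex \emph{wet} if it is reachable from the left side of $R$ within $[0,\infty)\times[0,h]$. We need a wet vertex on the line $x=w+s$.

All the vertices of $\gamma$ are wet. The set $\Omega$ avoids the part of the line $x=w$ strictly below the end of $\gamma$, so $\pi$ can leave the region below $\gamma$ only through a vertex of $\gamma$. Hence any vertex of $\pi$ which is not strictly below $\gamma$ in $R$ is wet, since the part of $\pi$ leading to it from the preceding visit to $\gamma$ is open. We are therefore done if $\pi$ reaches the line $x=w+s$. We are also done if $\beta$ contains a wet vertex.

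Suppose that neither happens. An initial part of $\gamma'$ followed by $\pi$ joins, inside $R'$, a point of the left side of height at most $y$ to the top. So this path meets $\beta$. The meeting vertex $v$ is not wet, so it is a vertex of $\pi$ strictly below $\gamma$. Since $v\in\Omega$, it also lies above $\gamma'$ in $[s,w]\times[0,h]$. Follow $\beta$ from $v$ until it first hits the line $x=w$. As $\beta$ avoids $\gamma$, this part of $\beta$ stays below $\gamma$ in $R$ and above $\gamma'$ in $[s,w]\times[0,h]$. It then hits the line $x=w$ both strictly below and strictly above the end of $\gamma$, a contradiction. This proves the claim and the lemma.
\end{proof}

Now let $p\in I_0$, so that $U(Kh,h)\ge\eta$ and $D(Kh,h)\ge\eta$ for all even $h\geq2$.\smallskip

\noindent\textbf{Horizontal crossings.} Let $s\ge2$ be even, let $h=5s$, and put $\ell_j=L(js,h)$. By Lemma~\ref{lem:half}, $\ell_4\ge1/2$. Let $j\ge4$, and consider a bottom-to-top crossing of $[0,Kh]\times[0,h]$. Its smallest abscissa lies in $((i-1)s,is]$ for some $i\in\{0,\dots,5K\}$. Either it stays in the strip $(i-1)s\le x\le(i+j+1)s$, or it crosses $[is,(i+j+1)s]\times[0,h]$ in one of the two horizontal directions. Thus
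$$\eta\le(5K+1)\big(U((j+2)s,h)+2\ell_{j+1}\big),$$
and the same holds with $D$ in place of $U$. Put $\eta'=\eta/(15K+3)$. Then either $\ell_{j+1}\ge\eta'$, or both $U((j+2)s,h)$ and $D((j+2)s,h)$ are at least $\eta'$. In the second case we apply Lemma~\ref{lem:russo} with $w=js$, noting that $2j-2\ge j+2$. In both cases
$$\ell_{j+1}\ge\eta'\ell_j^2/8.$$
So $\ell_j$ is bounded below by a positive constant depending only on $j$.\smallskip

\noindent\textbf{Vertical crossings.} Let $W=2Kh$. Suppose that $[0,W]\times[ih,(i+2)h]$ is crossed from bottom to top for each $0\le i\le j$, and that $[0,W]\times[ih,(i+1)h]$ is crossed in both horizontal directions for each $1\le i\le j$. By the Harris inequality, the probability of this event is bounded below in terms of $j$ only.

We check by induction on $i\leq j$ that $[0,W]\times[0,(i+2)h]$ is then crossed from bottom to top. The crossing already constructed ends with a vertical crossing of $[0,W]\times[ih,(i+1)h]$, and the next given crossing begins with one. If these two pieces meet, we can pass from the first to the second. If not, one lies to the left of the other, and one of the two horizontal crossings meets the first piece and later the second. This completes the induction. Downward crossings are treated in the same way.\smallskip

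Given a large rectangle with aspect ratio in $[1/m,m]$ and shorter side $n$, choose a multiple $h$ of $10$ with $n/(4K)\le h\le (n-2)/(2K)$. The two estimates above bound its four crossing probabilities below in terms of $m$ only. For rectangles of bounded size, such a bound holds because $I_0$ is a compact subset of $(0,1)$. By self-duality the same bounds hold for dual-open crossings, and (D3) gives the upper bound $1-c_m$.

Next, consider the four $6n\times n$ and $n\times 6n$ rectangles forming the annulus between $\Lambda_{2n}$ and $\Lambda_{3n}$. With probability at least $c_6^4$, each has a dual-open long crossing in the counterclockwise direction. Each of these crossings begins by crossing one corner square and ends by crossing the next. Consecutive crossings therefore meet in the corner squares, in the order needed to form a closed dual-open walk winding once around the origin. By (D1), the winding number of this walk around a point cannot decrease as the point moves along an open path. Hence $\mC\subset\Lambda_{3n}$. The annuli for $n=4^k$ are independent, so $\bP(\mC\not\subset\Lambda_n)\le Cn^{-c}$.

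Finally, the lower bound $c/n$ follows from $L(2n,2n+2)\ge1/2$ by a union bound over the starting point of the crossing. Together with Lemma~\ref{lem:equi}, this proves Theorem~\ref{thm:main}(i).

\section{The reachable set in the ballistic case}\label{sec:ballistic}
We turn to Theorem~\ref{thm:main}(ii). For the whole section, fix $p\in I_+$ and an even $h$ with $D(Kh,h)<\eta$. Recall that $p>0$.

\subsection{Results for the two-point function}
We prove two estimates. The first shows that open paths rarely travel far downward or sideways.

\begin{proposition}\label{prop:back}
There are positive constants $a,b,\chi$, depending only on $h$, such that
\begin{equation}\label{eq:tilt}
\sum_{(x,t)\in\bL}\tau(x,t)\,e^{-at+b|x|}\le\chi .
\end{equation}
\end{proposition}

This confines $\mC$ to some cone, possibly a very wide one. The second estimate gives the sharp cone, and is a restatement of Theorem~\ref{thm:main}(ii)(a).

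\begin{proposition}\label{prop:sharp}
For every $\eps>0$ there are $c,C$ such that $\tau(z)\le Ce^{-c|z|}$ for all $z=(x,t)\in\bL$ with $|x|\ge(1+\eps)t$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:back}}
We build open paths which force dual-open paths to drift to the right, and then use self-duality.

Let $w=h+2$ and $H=18(3w+2)$, so that $3H\le Kh$. Let $B=[-w,2w]\times[-H,2H]$. We say that $B$ is \emph{good} if it has the following four open crossings:
\begin{compactitem}
\item the two columns $[-w,0]\times[-H,2H]$ and $[w,2w]\times[-H,2H]$, from bottom to top;
\item the bottom row $[-w,2w]\times[-H,0]$, from right to left;
\item the top row $[-w,2w]\times[H,2H]$, from left to right.
\end{compactitem}
By Lemma~\ref{lem:half}, each column fails with probability less than $\eta$. Each row consists of $18$ edge-disjoint rectangles of size $3w\times(3w+2)$, so it fails with probability at most $2^{-18}$. Hence $B$ fails to be good with probability at most $2\eta+2^{-17}<e^{-11}$.

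\begin{lemma}\label{lem:barrier}
If $B$ is good, then no dual-open path in $B$ goes from $[0,w)\times[0,H)$ to a point of $\partial B$ with $x<w$.
\end{lemma}

\begin{proof}
Each column crossing begins with a vertical crossing of the bottom row and ends with a vertical crossing of the top row. Likewise, each row crossing begins by crossing one of the two columns and ends by crossing the other. So we can follow in turn the beginning of the right column crossing, the bottom row crossing, the left column crossing, the top row crossing, and the end of the right column crossing. After erasing loops, we get an open path from $[w,2w]\times\{-H\}$ to $[w,2w]\times\{2H\}$ which avoids $(0,\infty)\times(0,H)$.

Extend this path by two vertical rays outside $B$. The dual vertices of $[0,w)\times[0,H)$ lie to the right of the resulting curve, and those of $\partial B$ with $x<w$ lie to its left. The lemma follows from (D1).
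\end{proof}

Partition the plane into the \emph{cells} $[iw,(i+1)w)\times[jH,(j+1)H)$, and give the cell $(i,j)$ the \emph{box} $B+(iw,jH)$. Consider a self-avoiding dual-open path from $z_0=(1,0)$ to a dual vertex $z$. Let $z_{k+1}$ be its first vertex after $z_k$ on the boundary of the box of the cell containing $z_k$, as long as there is one. The endpoint $z$ lies in the last of these boxes.

The cells of $z_k$ and $z_{k+1}$ differ by some $(\Delta_1,\Delta_2)\in\{-1,0,1,2\}^2$. By Lemma~\ref{lem:barrier}, a dual-open path realizing a given step with $\Delta_1\le0$ exists with probability at most $e^{-11}$. Different steps use disjoint arcs. By the BK inequality, a given sequence of cells with $r$ such steps thus occurs with probability at most $e^{-11r}$.

Give each step the weight $e^{-6\Delta_1+|\Delta_2|}$. The sum over the $16$ possible steps of the weight times the probability bound is at most
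$$8e^{-6+2}+8e^{-11}e^{6+2}<1 .$$
For $z=(x,t)$, the quantity $e^{-6x/w+|t|/H}$ is at most a constant times the product of the weights of the steps. Summing a geometric series gives
$$\sum_{z=(x,t)\in\bL^*}\bP(\text{there is a dual-open path from $z_0$ to $z$})\,e^{-6x/w+|t|/H}\le CwH,$$
with $C$ absolute. Applying $\sigma^{-1}$ gives \eqref{eq:tilt} with $a=6/w$ and $b=1/H$.

\subsection{Proof of Proposition~\ref{prop:sharp}}
Let $N=\{(x,0)\in\bL\mid x\le0\}$. For even $n\ge2$, let $r_n$ be the largest $x$ such that an open path goes from $N$ to $(x,n)$ with all its other vertices at heights less than $n$. Such paths exist almost surely since $p>0$. Summing \eqref{eq:tilt} over the starting point gives $\bE\, e^{br_n}<\infty$. Define
$$\alpha=\inf_{n\text{ even}}\frac{\bE\, r_n}{n}\in[-\infty,\infty).$$

\begin{lemma}\label{lem:edge}
For every real $\beta>\alpha$, there are an even $m$ and constants $\lambda,\mu>0$ such that $\bE\, e^{\lambda(r_n-\beta n)}\le e^{-\mu n}$ for all positive multiples $n$ of $m$.
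\end{lemma}

\begin{proof}
We first show that $r_{m+n}$ is stochastically dominated by the sum of $r_m$ and an independent copy of $r_n$. Explore the set $A$ of vertices reachable from $N$ within $\{t<m\}$, revealing exactly the arcs with tail in $A$. This determines $r_m$. Resample the revealed arcs independently. The new configuration $\omega'$ has law $\bP$, and is independent of the exploration.

Consider a path counted in $r_{m+n}$. Just after its last visit to $A$, it is at a vertex $(x,m)$ with $x\le r_m$. From then on it uses only arcs with tail outside $A$, and these are open in $\omega'$. Thus $r_{m+n}-r_m$ is at most the value of $r_n$ in the configuration $\omega'$ seen from $(r_m,m)$. This proves the domination.

Now choose $m$ with $\bE\, r_m<\beta m$. Since $\bE\, e^{br_m}<\infty$, we have $\bE\, e^{\lambda(r_m-\beta m)}<1$ for some small $\lambda>0$. The lemma follows by iterating the domination.
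\end{proof}

\begin{lemma}\label{lem:speed}
We have $\alpha\le1$.
\end{lemma}

\begin{proof}
Suppose that $\alpha>1$, and choose $\delta>0$ and $\gamma$ with $1+\delta<\gamma<\alpha$. Choose $\beta>\alpha$ with $(\beta-\alpha)/(\beta-\gamma)<1/4$, and let $n\to\infty$ along the multiples of the integer $m$ of Lemma~\ref{lem:edge}. That lemma gives $\bE(r_n-\beta n)^+\to0$. Since $\bE\, r_n\ge\alpha n$,
$$\bE(\beta n-r_n)^+=\beta n-\bE\, r_n+\bE(r_n-\beta n)^+\le(\beta-\alpha)n+o(1).$$
By Markov's inequality, $\bP(r_n>\gamma n)\ge3/4$ for large $n$.

Let $\ell$ and $k$ be the largest even integers not exceeding $\gamma n$ and $\delta n$, respectively. If $r_n>\gamma n$, then an open path from $N$ crosses the strip $0\le x\le \ell$ from left to right within $\{t\le n\}$. By \eqref{eq:tilt}, the probability that $N$ reaches a vertex with $x\ge0$ and $t<-k$ is at most $\sum_{j\ge0}\chi e^{-ak-bj}=o(1)$. Hence $L(\ell,n+k)\ge3/4-o(1)$. But $n+k\le \ell-2$ for large $n$, so Lemma~\ref{lem:half} gives $L(\ell,n+k)\le1/2$. This is a contradiction.
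\end{proof}

We can now prove Proposition~\ref{prop:sharp}. By symmetry we assume $x\ge0$. If $t\le bx/(2a)$, then the bound $\tau(z)\le\chi e^{at-bx}$ suffices. So assume $bx/(2a)<t\le x/(1+\eps)$, in which case $t$ is comparable to $|z|$.

Fix $\beta\in(1,1+\eps)$. By Lemma~\ref{lem:speed} we have $\beta>\alpha$, so Lemma~\ref{lem:edge} provides $m$ and $\mu$. Choose $\kappa>0$ with $\beta(1+\kappa)<1+\eps$ and $\kappa\log(1/p)<\mu/2$. Let $n$ be the smallest multiple of $m$ with $n\ge(1+\kappa)t$. For large $t$ we have $x\ge\beta n$.

By \eqref{eq:tilt} and translation invariance, the probability that some vertex of height $n$ reaches $z$ is at most $\chi e^{-a(n-t)}$. Let $F$ be the event that $0\to z$ within $\{t<n\}$. If $F$ occurs and the $n-t$ arcs leading straight from $z$ to $(x+n-t,n)$ are open, then $r_n\ge\beta n$. The Harris inequality gives $p^{n-t}\bP(F)\le\bP(r_n\ge\beta n)\le e^{-\mu n}$. Therefore
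$$\tau(z)\le\chi e^{-a(n-t)}+p^{-(n-t)}e^{-\mu n}\le\chi e^{-a\kappa t}+p^{-m}e^{-\mu t/2},$$
which proves the proposition.

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Statement (a) is Proposition~\ref{prop:sharp}. We get the others by applying it to the dual, whose cone is $Q^*=\{(x,t)\mid|t|\le x\}$. If $u$ is a unit vector in the interior of $Q$, then the closed half-plane $\Pi_u=\{v\mid\det(u,v)\ge0\}$ to the left of $u$ meets $Q^*$ only at $0$. So for each fixed $r$,
\begin{equation}\label{eq:dual}
\bP(\text{there is a dual-open path from $y$ to $y+v$})\le Ce^{-c|v|}\quad\text{if }\dist(v,\Pi_u)\le r.
\end{equation}
The constants are uniform for $u$ in a compact subset of the interior of $Q$. The same bound holds under $\bO$.\smallskip

\noindent\textbf{Proof of (b).} Let $S\subseteq Q$ be a sector whose right and left sides have directions $u_1$ and $u_2$, and let $u$ be a direction strictly between them. Let $Z_m$ be the set reachable within $S$ from $S\cap\Lambda_m$, and suppose that it is finite. By (D2), the outer boundary of $Z_m\cup(\Lambda_m\cap\bL)$ is a counterclockwise dual cycle around the origin. Those of its arcs which cross an edge contained in $S$ are dual-open.

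This cycle crosses $S$ from the right side to the left side. For large $m$, it thus contains a dual-open path from $iu_1+O(1)$ to $ju_2+O(1)$, for some integers $i,j\ge cm$. The displacement $v$ of this path satisfies $\det(u,v)\ge c(i+j)$. By \eqref{eq:dual}, $Z_m$ is finite with probability at most $\sum_{i,j\ge cm}Ce^{-c(i+j)}$, which tends to $0$ as $m\to\infty$. So $S$ almost surely contains an infinite open path, under both measures.

For $S=Q$, it follows that some fixed vertex $z\in Q$ starts an infinite open path in $Q$ with positive probability. There is a path of upward arcs from $0$ to $z$ in $Q$. The Harris inequality and Lemma~\ref{lem:equi} then give $\theta(p)\ge\theta_Q(p)>0$.\smallskip

\noindent\textbf{Proof of (c).} We work under $\bO$. Let $\mC^-(z)$ be the set of vertices which can reach $z$. Since reversing all arcs exchanges $p$ and $q$, this set is infinite with probability $\theta(q)=\theta(p)$. We claim that if $\dist(z,\mathbb{R}^2\setminus Q)\ge\eps|z|$, then
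\begin{equation}\label{eq:join}
\bO\big(\mC\text{ and }\mC^-(z)\text{ are infinite, and }z\notin\mC\big)\le Ce^{-c|z|}.
\end{equation}

Suppose that this event occurs. The connected component of $z$ in $\bL\setminus\mC$ contains $\mC^-(z)$, so it is infinite. Its complement $Z$ is infinite and connected, and no open arc leaves $Z$. By (D2), there is a bi-infinite dual-open path $\Gamma$ with $0$ on its left and $z$ on its right.

Fix a deterministic bi-infinite path $\rho$ of upward arcs through $0$ and $z$ which stays within distance $2$ of the line $\mathbb{R}z$. By \eqref{eq:dual} and the Borel--Cantelli lemma, almost surely every bi-infinite dual-open path crosses $\rho$ finitely many times, coming from the left of $\rho$ and ending on its right. Hence $\rho$ begins on the right of $\Gamma$ and ends on its left. As $0$ is on the left of $\Gamma$ and $z$ is on its right, $\Gamma$ crosses $\rho$ both before $0$ and after $z$.

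So a dual-open path joins, in one order or the other, two dual vertices adjacent to $\rho$ at heights $-i$ and $|z|+j$, for some $i,j\ge0$. Its displacement is within bounded distance of $\mathbb{R}z$. By \eqref{eq:dual}, this has probability at most $\sum_{i,j\ge0}Ce^{-c(|z|+i+j)}$, which proves \eqref{eq:join}.

The product measure $\bO$ is mixing, so the probability that $\mC$ and $\mC^-(z)$ are both infinite tends to $\theta(p)^2$. With \eqref{eq:join}, this gives $\liminf\tau(z)\ge\theta(p)^2$. Conversely, if $0\to z$ and $|z|>2n+2$, then $\mC\not\subset\Lambda_n$ and $\mC^-(z)\not\subset z+\Lambda_n$. These two events are independent, and their probabilities tend to $\theta(p)$ as $n\to\infty$. Hence $\limsup\tau(z)\le\theta(p)^2$.\smallskip

\noindent\textbf{Proof of (d).} By (a), \eqref{eq:join} and the Borel--Cantelli lemma, the following hold almost surely for every $\eps>0$:
\begin{compactitem}
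\item $\mC$ contains finitely many vertices $z$ with $\dist(z,Q)\ge\eps|z|$;
\item if $\mC$ is infinite, then it contains all but finitely many of the vertices $z$ such that $\dist(z,\mathbb{R}^2\setminus Q)\ge\eps|z|$ and $\mC^-(z)$ is infinite.
\end{compactitem}
The first property shows that $\mC/n$ eventually avoids each compact set disjoint from $Q$. By the ergodic theorem, almost surely, for each square $R$ with rational corners the proportion of vertices $z\in nR$ with $\mC^-(z)$ infinite tends to $\theta(p)>0$. So, by the second property, if $\mC$ is infinite then $\mC/n$ eventually meets each such square in the interior of $Q$. This is the claimed convergence, and Theorem~\ref{thm:main} is proved.

\begin{thebibliography}{99}
\bibitem{BF} O.~Bernardi and J.~J. Fang. Subgraphs versus orientations: infinite families of equidistributions. arXiv:2605.16028, 2026.
\bibitem{DBP} D.~Dhar, M.~Barma, and M.~K. Phani. Duality transformations for two-dimensional directed percolation and resistance problems. \emph{Phys. Rev. Lett.} 47, 1981.
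\bibitem{DST} H.~Duminil-Copin, V.~Sidoravicius, and V.~Tassion. Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$. \emph{Comm. Math. Phys.} 349, 2017.
\bibitem{DTT} H.~Duminil-Copin, V.~Tassion, and A.~Teixeira. The box-crossing property for critical two-dimensional oriented percolation. \emph{Probab. Theory Related Fields} 171, 2018.
\bibitem{Dur} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12, 1984.
\bibitem{GrB} G.~R. Grimmett. \emph{Percolation}. Springer, 2nd edition, 1999.
\bibitem{Gr01} G.~R. Grimmett. Infinite paths in randomly oriented lattices. \emph{Random Structures Algorithms} 18, 2001.
\bibitem{Gr22} G.~R. Grimmett. Selected problems in probability theory. arXiv:2205.07318, 2022.
\bibitem{Har} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 1960.
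\bibitem{Lig} T.~M. Liggett. Survival of discrete time growth models, with applications to oriented percolation. \emph{Ann. Appl. Probab.} 5, 1995.
\bibitem{Lin} S.~Linusson. A note on correlations in randomly oriented graphs. arXiv:0905.2881, 2009.
\bibitem{McD} C.~McDiarmid. General percolation and random graphs. \emph{Adv. Appl. Probab.} 13, 1981.
\bibitem{Red} S.~Redner. Directed and diode percolation. \emph{Phys. Rev. B} 25, 1982.
\bibitem{Rus} L.~Russo. A note on percolation. \emph{Z. Wahrsch. Verw. Gebiete} 43, 1978.
\bibitem{SW} P.~D. Seymour and D.~J.~A. Welsh. Percolation probabilities on the square lattice. \emph{Ann. Discrete Math.} 3, 1978.
\bibitem{Zhe} D.~Zhelezov. On a property of random-oriented percolation in a quadrant. arXiv:1205.5873, 2012.
\end{thebibliography}

\end{document}
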